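\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\Fbar}{\overline{\F}_q}
\newcommand{\Gbar}{\overline{\Gamma}}

\title{Nilpotent Extensions of $\F_q(T)$ with the Fewest Possible Ramified Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal ramification problem asks whether every finite $\ell$-group with $d$ generators is a Galois group with only $d$ ramified primes. Over $\Q$ it is open. We give a positive answer over $\F_q(T)$ for every $q$ and every $\ell$. More generally, we prove the minimal ramification conjecture of Bary-Soroker, Entin and Fehm for every extension of a nilpotent group by a $p$-group, where $p$ is the characteristic. For nilpotent groups of order prime to $p$, the ramified primes are given explicitly, and generators of their inertia groups can be prescribed at will.
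\end{abstract}

\section{Introduction}

Knowing that a group is a Galois group says little about how many primes must ramify in a realization of it. Scholz and Reichardt proved in 1937 that every finite $\ell$-group, with $\ell$ an odd prime, is a Galois group over $\Q$. Their method climbs a central series and may add a ramified prime at each step, so a group of order $\ell^n$ is realized with at most $n$ ramified primes \cite[Chapter 2]{Se1}. Geyer and Jarden \cite{GJ} carried this method over to global fields. Class field theory, however, only forces as many ramified primes as the group has generators.

Plans \cite{Pl} and Markin and Ullom \cite{MU} lowered the upper bound. Nomura \cite{No} showed that the lower bound is attained for $3$-groups of order at most $3^5$. In 2010, Kisilevsky and Sonn \cite{KS} showed that it is attained for semiabelian $\ell$-groups, and with Neftin \cite{KNS} they treated semiabelian nilpotent groups. Boston and Markin \cite{BM} formulated a conjecture for all finite groups.

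Let $q$ be a power of a prime $p$, and let $k=\F_q(T)$. An extension of $k$ is \emph{geometric} if its field of constants is $\F_q$. For a finite group $G$, let $p(G)$ be the subgroup generated by the Sylow $p$-subgroups, and let $\delta(G)$ be the least number of generators of $(G/p(G))^{\rm ab}$. Thus
$$\delta(G)=\max_{\ell\ne p}\ \dim_{\F_\ell}\Hom(G,\Z/\ell\Z).$$
Bary-Soroker, Entin and Fehm \cite{BEF} made the following conjecture. The infinite prime is counted like any other.

\medskip\noindent
{\bf Conjecture.} {\it For every finite group $G\neq 1$, the least number of ramified primes in a geometric Galois extension of $\F_q(T)$ with group $G$ is $\max(\delta(G),1)$.}
\medskip

They proved it for abelian groups and for many symmetric and alternating groups. Shusterman \cite{Sh} proved a quantitative version in which $q$ is prime to $|G|$ and large in terms of $G$. Earlier, De Witt \cite{DW} had proposed a variant for prime $q$, with a different count when $p$ divides $|G^{\rm ab}|$. That paper also states results for $\ell$-groups and nilpotent groups over $\F_p(T)$. We have not checked their precise scope or their proofs, and we do not use them. In this paper $q$ is an arbitrary prime power, fixed in advance, and the groups need not be nilpotent.

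The idea is to pay for each step of a central series with a change of variable instead of a new prime. We choose primes $P_1,\dots,P_d$ of $k$ which stay inert in a tower of fields $k_n=\F_q(T^{1/n})$. The obstruction to a central embedding problem is carried by the ramified primes, and it dies one step up the tower because their residue fields grow. The number of these primes does not grow. After finitely many steps the group is realized over some $k_n$, and $k_n$ is isomorphic to $k$.

Our results are the following.

\begin{thm}\label{t:main}
Let $G\ne 1$ be a finite group having a normal $p$-subgroup with nilpotent quotient. Then there are infinitely many geometric Galois extensions of $\F_q(T)$ with group $G$ in which exactly $\max(\delta(G),1)$ primes ramify, and there is none in which fewer primes ramify. In particular, the Conjecture holds for all nilpotent groups and all $q$.
\end{thm}

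For nilpotent groups of order prime to $p$ we can say much more. Let $N$ be a positive integer prime to $p$. We write $n\mid N^\infty$ if $n$ is a positive integer all of whose prime factors divide $N$. Let $P\ne T$ be a monic irreducible polynomial over $\F_q$ with a root $\alpha$. Call $P$ \emph{$N$-stable} if $\alpha$ is not an $\ell$-th power in $\F_q(\alpha)$ for any prime $\ell\mid N$, and if $q^{\deg P}\equiv 1\pmod 4$ in case $N$ is even. By Lemma~\ref{l:stable}, there are infinitely many such $P$, and $P(T^n)$ is irreducible for all $n\mid N^\infty$.

\begin{thm}\label{t:inertia}
Let $G$ be a nilpotent group of order $N$ prime to $p$, and let $g_1,\dots,g_d$ be any generators of $G$. Let $P_1,\dots,P_d$ be distinct $N$-stable polynomials, and let $n\mid N^\infty$ be a multiple of $N^2$. Then there is a geometric Galois extension $L/\F_q(T)$ with group $G$ such that
\begin{itemize}
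\item[(i)] $L$ is unramified outside the $d$ primes $P_1(T^n),\dots,P_d(T^n)$;
\item[(ii)] $g_i$ generates an inertia group above $P_i(T^n)$, for each $i$;
\item[(iii)] the infinite prime splits completely in $L$.
\end{itemize}
\end{thm}

\begin{cor}\label{c:unram}
Let $\ell\ne p$ be a prime, $d\ge 1$, and $H$ a finite $\ell$-group. The following are equivalent.
\begin{itemize}
\item[(a)] $H$ can be generated by $(\ell-1)(d-1)$ elements.
\item[(b)] There are a cyclic extension $F/\F_q(T)$ of degree $\ell$ with exactly $d$ ramified primes and an unramified Galois extension $M/F$ with group $H$, such that the infinite prime of $\F_q(T)$ splits completely in $M$.
\end{itemize}
\end{cor}

\begin{cor}\label{c:general}
Let $K/\F_q(T)$ be a separable geometric extension of degree $m$. Every group $G$ as in Theorem~\ref{t:main} is the Galois group of a geometric extension of $K$ with at most $m\cdot\max(\delta(G),1)$ ramified primes.
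\end{cor}

The proof combines several known techniques. Correcting a solution of a central embedding problem by a character is part of the Scholz--Reichardt method \cite{Se1}. Killing obstructions by enlarging local degrees goes back at least to Iwasawa \cite{Iw}. Hall \cite{Ha} and Pollack \cite{Po} used the substitution $T\mapsto T^n$ to produce simultaneously irreducible polynomials. Treating the top of a tower of rational function fields as the base field is a device used for class numbers by Ichimura \cite{Ic} and by Daub, Lang, Merling, Pacelli, Pitiwan and Rosen \cite{DL}. Our treatment of $p$-groups follows Serre \cite{Se2}, who worked over an algebraically closed field.

Section 2 sets up the tower and recalls what we need from class field theory. In Section 3 we solve embedding problems without adding ramified primes. Section 4 contains the proofs of the theorems, together with an extension of Theorem~\ref{t:main} to some non-solvable groups. The corollaries are proved in Section 5, and the Appendix gives explicit primes. We do not prove the Conjecture for all finite groups, or even for all solvable ones, and we obtain no result over $\Q$.

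\section{Preliminaries}

We write $\Gamma_F$ for the absolute Galois group of a field $F$. All homomorphisms and cocycles are continuous. For a prime $v$ of a global function field, $\mathbf{N}v$ denotes the order of its residue field. We will use repeatedly that $\Fbar(T)$ has no nontrivial unramified extension.

The lower bound in the Conjecture is well known.

\begin{lemma}\label{l:lower}
At least $\max(\delta(G),1)$ primes ramify in a geometric Galois extension of $k$ with group $G\ne1$.
\end{lemma}

\begin{proof}
A nontrivial geometric extension of $k$ is ramified somewhere. The subextension with group $(G/p(G))^{\rm ab}$ is abelian and tame, so each prime of $k$ has a single inertia group in it, which is cyclic. These cyclic groups generate $(G/p(G))^{\rm ab}$, because their common fixed field is geometric and unramified.
\end{proof}

\begin{lemma}\label{l:stable}
Let $N$ be prime to $p$. There are $N$-stable polynomials of arbitrarily large degree. If $P$ is $N$-stable, then $q^{\deg P}\equiv 1\pmod \ell$ for every prime $\ell\mid N$, and $P(T^n)$ is irreducible over $\F_q$ for every $n\mid N^\infty$.
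\end{lemma}

\begin{proof}
Let $N_0$ be the product of the primes dividing $N$, doubled if $N$ is even. If $q^D\equiv 1\pmod{N_0}$, then the minimal polynomial of a generator of $\F_{q^D}^\times$ is $N$-stable of degree $D$.

Now let $P$ be $N$-stable with root $\alpha$, and put $\kappa=\F_q(\alpha)$. For a prime $\ell\mid N$, the $\ell$-th power map on $\kappa^\times$ is not onto, so $\ell$ divides $|\kappa|-1$. By \cite[Chapter VI, Theorem 9.1]{La}, $X^n-\alpha$ is irreducible over $\kappa$ provided that $\alpha$ is not an $\ell$-th power for any prime $\ell\mid n$, and that $\alpha\notin-4\kappa^4$ if $4\mid n$. The first condition holds by definition. If $4\mid n$, then $|\kappa|\equiv1\pmod 4$, so $-4\kappa^4$ consists of squares and the second holds as well. A root of $X^n-\alpha$ therefore has degree $n\deg P$ over $\F_q$, and it is a root of $P(T^n)$.
\end{proof}

\begin{lemma}\label{l:char}
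Let $F=\F_q(x)$, and let $A$ be a group of prime order $\ell\ne p$. For each finite prime $v$ of $F$, choose decomposition and inertia groups $D_v\supset I_v$ in $\Gamma_F$.
\begin{itemize}
\item[(a)] The group $\Hom(I_v,A)$ has order $\ell$. A nontrivial element of it is invariant under conjugation by $D_v$ if and only if $\mathbf{N}v\equiv1\pmod\ell$.
\item[(b)] Let $\varepsilon_v\in\Hom(I_v,A)$ be $D_v$-invariant for all finite $v$, and trivial for almost all $v$. Then there is a homomorphism $\chi:\Gamma_F\to A$ with $\chi|_{I_v}=\varepsilon_v$ for all finite $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Wild inertia is a pro-$p$ group. The tame quotient of $I_v$ is isomorphic to $\prod_{r\ne p}\Z_r$, and Frobenius acts on it by the $\mathbf{N}v$-th power. This gives (a).

For (b), suppose that $\varepsilon_v$ is nontrivial, so that $\ell$ divides $\mathbf{N}v-1$. The Carlitz cyclotomic field of conductor $v$ is cyclic of degree $\mathbf{N}v-1$ over $F$, totally ramified at $v$, and unramified at all other finite primes \cite[Chapter 12]{Ro}. Its subfield of degree $\ell$ gives a homomorphism $\chi_v:\Gamma_F\to A$ which is ramified at $v$ and at no other finite prime. Replacing $\chi_v$ by a power, we may assume that $\chi_v|_{I_v}=\varepsilon_v$. Let $\chi$ be the product of these finitely many $\chi_v$.
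\end{proof}

\begin{lemma}\label{l:brauer}
Let $F$ be a global function field of characteristic $p$, and let $A$ be a group of prime order $\ell\ne p$ with trivial Galois action.
\begin{itemize}
\item[(a)] A class in $H^2(\Gamma_F,A)$ which vanishes over every completion $F_v$ is zero.
\item[(b)] If $\mathbf{N}v\equiv1\pmod\ell$, then every class in $H^2(\Gamma_{F_v},A)$ vanishes over any extension of $F_v$ of degree $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
The field $F'=F(\mu_\ell)$ has degree prime to $\ell$ over $F$. So restriction embeds $H^2(\Gamma_F,A)$ in $H^2(\Gamma_{F'},A)\cong\Br(F')[\ell]$, and (a) follows from the Hasse principle for the Brauer group of $F'$. In (b) we have $\mu_\ell\subset F_v$, so the group in question is $\Br(F_v)[\ell]$. Restriction to an extension of degree $\ell$ multiplies the invariant by $\ell$ \cite[Chapter XIII, \S3]{Se3}.
\end{proof}

We now describe the tower. Fix $N$ prime to $p$ and distinct $N$-stable polynomials $P_1,\dots,P_d$, with $d\ge1$. In a separable closure of $k$, choose elements $x_n$ for $n\mid N^\infty$ such that $x_1=T$ and $x_{mn}^m=x_n$. Put
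$$k_n=\F_q(x_n),\qquad \Gamma_n=\Gamma_{k_n},\qquad \Gbar_n=\Gamma_{k_n\Fbar}.$$
By Lemma~\ref{l:stable}, $P_i(x_n^n)$ defines a prime $\p_{i,n}$ of $k_n$. It is the only prime above $P_i$, and $\mathbf{N}\p_{i,n}\equiv1\pmod\ell$ for all primes $\ell\mid N$. Let
$$S_n=\{\p_{1,n},\dots,\p_{d,n}\}.$$
In the extension $k_{mn}/k_n$, which has degree $m$, the primes of $S_n$ are inert. The infinite prime is totally and tamely ramified.

For each $i$, fix an inertia group $I_i\subset\Gamma_1$ above $P_i$, and an element $\tau_i\in I_i$ whose image topologically generates the tame quotient. Since $P_i$ is unramified in $k_n\Fbar$, the group $I_i$ lies in $\Gbar_n$ and is an inertia group above $\p_{i,n}$, for every $n$.

A homomorphism $\varphi$ from $\Gamma_n$ to a finite group $G$ will be called \emph{geometric} if $\varphi(\Gbar_n)=G$. This means that $\varphi$ defines a geometric extension of $k_n$ with group $G$.

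\begin{lemma}\label{l:restrict}
Let $\varphi:\Gamma_n\to G$ be unramified outside $S_n$, and let $m\mid N^\infty$. Then $\varphi|_{\Gamma_{mn}}$ is unramified outside $S_{mn}$, and it is geometric if $\varphi$ is.
\end{lemma}

\begin{proof}
The first claim holds because $S_{mn}$ is the set of all primes above $S_n$. Let $L$ be the fixed field of $\ker\varphi$. Over $k_n\Fbar$, the Galois extension $L\Fbar$ is unramified at infinity, while $k_{mn}\Fbar$ is totally ramified there. So the two are linearly disjoint, and $\varphi(\Gbar_{mn})=\varphi(\Gbar_n)$.
\end{proof}

\section{Embedding Problems with No New Ramified Primes}

The next proposition is the main step of the paper.

\begin{prop}\label{p:central}
Let $1\to A\to E\to G\to1$ be a central extension of finite groups, where $A$ has prime order $\ell\mid N$. Let $\varphi:\Gamma_n\to G$ be unramified outside $S_n$, and for each $i$ let $e_i\in E$ be any element lying over $\varphi(\tau_i)$. Then the restriction of $\varphi$ to $\Gamma_{n\ell^2}$ lifts to a homomorphism $\psi:\Gamma_{n\ell^2}\to E$ which is unramified outside $S_{n\ell^2}$ and satisfies $\psi(\tau_i)=e_i$ for all $i$.

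If $\varphi$ is trivial on the decomposition groups at infinity, then $\psi$ can be chosen with the same property.
\end{prop}

\begin{proof}
We first find a lift over $k_{n\ell}$. Let $o\in H^2(\Gamma_n,A)$ be the pull-back under $\varphi$ of the class of the extension $E$. The restriction of $\varphi$ to a closed subgroup lifts to $E$ exactly when $o$ vanishes on that subgroup.

Let $w$ be a prime of $k_{n\ell}$. If $w\notin S_{n\ell}$, then on a decomposition group at $w$ the map $\varphi$ factors through $\widehat\Z$. It can be lifted there by lifting the image of Frobenius, so $o$ vanishes at $w$. If $w=\p_{i,n\ell}$, then the completion at $w$ has degree $\ell$ over the completion of $k_n$ at $\p_{i,n}$, because $\p_{i,n}$ is inert. So $o$ vanishes at $w$ by Lemma~\ref{l:brauer}(b). By Lemma~\ref{l:brauer}(a), $o$ vanishes on $\Gamma_{n\ell}$, and we obtain a lift $\psi_1:\Gamma_{n\ell}\to E$.

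Next we correct $\psi_1$ at the finite primes of $k_{n\ell}$. Let $w\notin S_{n\ell}$ be finite. Since $\varphi$ is unramified at $w$, we have $\psi_1(I_w)\subset A$. Define $\varepsilon_w(\sigma)=\psi_1(\sigma)^{-1}$ for $\sigma\in I_w$. This homomorphism is $D_w$-invariant because $A$ is central, and it is trivial for almost all $w$. For $w=\p_{i,n\ell}$, take $I_w=I_i$, and let $\varepsilon_w:I_i\to A$ be the homomorphism with
$$\varepsilon_w(\tau_i)=e_i\,\psi_1(\tau_i)^{-1}.$$
It is $D_w$-invariant by Lemma~\ref{l:char}(a). The field $k_{n\ell}$ is rational, so Lemma~\ref{l:char}(b) provides $\chi:\Gamma_{n\ell}\to A$ extending all the $\varepsilon_w$. As $A$ is central, $\psi_2=\chi\psi_1$ is again a homomorphism lifting $\varphi$. It is unramified outside $S_{n\ell}\cup\{\infty\}$, and $\psi_2(\tau_i)=e_i$.

It remains to deal with infinity. Let $I_\infty\subset\Gamma_{n\ell}$ be an inertia group there. Then $\psi_2(I_\infty)\subset A$, since $\varphi$ is unramified at infinity. The extension $k_{n\ell^2}/k_{n\ell}$ is totally and tamely ramified at infinity. Hence $I_\infty\cap\Gamma_{n\ell^2}$ is the inverse image of the unique subgroup of index $\ell$ in the tame quotient of $I_\infty$, and every homomorphism $I_\infty\to A$ is trivial on it. It follows that $\psi=\psi_2|_{\Gamma_{n\ell^2}}$ is unramified outside $S_{n\ell^2}$. We still have $\psi(\tau_i)=e_i$.

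Finally, suppose that $\varphi$ is trivial on the decomposition groups at infinity. On such a group, $\psi$ is an unramified homomorphism with values in $A$. The infinite prime has degree one, so $\psi$ agrees there with a homomorphism $\eta:\Gamma_{n\ell^2}\to A$ which factors through $\Gal(\Fbar/\F_q)$. Replace $\psi$ by $\eta^{-1}\psi$. This does not change $\psi$ on any inertia group.
\end{proof}

When the kernel is a $p$-group, it need not be central, and there is no need to go up the tower.

\begin{prop}\label{p:wild}
Let $1\to A\to E\to G\to1$ be an extension of finite groups, where $A$ is a $p$-group and a minimal normal subgroup of $E$. Let $\varphi:\Gamma_n\to G$ be geometric and unramified outside $S_n$. Then $\varphi$ lifts to a geometric homomorphism $\Gamma_n\to E$ which is unramified outside $S_n$.
\end{prop}

\begin{proof}
The group $A$ is elementary abelian, and we regard it as a Galois module through $\varphi$. Let $\OK$ be the ring of elements of $k_n$ with no poles outside $S_n$. Let $\pi$ be the Galois group of the maximal separable extension of $k_n$ unramified outside $S_n$, and let $\widetilde\OK$ be the integral closure of $\OK$ in that extension. With $\wp(b)=b^p-b$ and tensor products taken over $\F_p$, we have an exact sequence of $\pi$-modules
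$$0\longrightarrow A\longrightarrow A\otimes\widetilde\OK\stackrel{1\otimes\wp}{\longrightarrow}A\otimes\widetilde\OK\longrightarrow0 .$$
Each finite Galois layer $\OK'$ of $\widetilde\OK/\OK$ is unramified, so it contains an element $b$ of trace $1$. Suppose that the layer is large enough for $\varphi$ to factor through its Galois group. Then multiplication by $b$ is an additive endomorphism of $A\otimes\OK'$ whose Galois conjugates sum to the identity, so $A\otimes\OK'$ has no higher cohomology. Passing to the limit, we find that $H^j(\pi,A\otimes\widetilde\OK)=0$ for $j\ge1$. Therefore
$$H^2(\pi,A)=0,\qquad H^1(\pi,A)\cong V/\wp V,\qquad\text{where } V=(A\otimes\widetilde\OK)^\pi .$$

We claim that $H^1(\pi,A)$ is infinite. Let $L$ be the fixed field of $\ker\varphi$. After choosing a basis of $A$, we can view elements of $V$ as vectors with coordinates in $L$ and with no poles except above $S_n$. By Galois descent $(A\otimes L)^G\ne0$, and clearing denominators gives a nonzero $v\in V$. Let $V_j$ be the subspace of vectors whose coordinates have poles of order at most $j$. It has finite dimension over $\F_p$. If $u\in\OK$ is nonconstant, then $v,uv,u^2v,\dots$ are linearly independent. So $\dim V_j$ grows at least linearly in $j$.

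On the other hand, $\wp$ multiplies the order of a pole by $p$, so $V_{pj}\cap\wp V=\wp V_j$. If $V/\wp V$ had finite dimension $C$, we would have $\dim V_{pj}\le\dim V_j+C$. Then $\dim V_{p^s}\le\dim V_1+sC$ for all $s$, contrary to linear growth. This proves the claim.

Since $H^2(\pi,A)=0$, there is a lift $\psi:\pi\to E$ of $\varphi$. For every cocycle $c:\pi\to A$, the product $c\psi$ is another lift. Let $\overline\pi$ be the image of $\Gbar_n$ in $\pi$, and put $\Delta=\overline\pi\cap\ker\varphi$. The image of $\overline\pi$ under any lift maps onto $G$, so its intersection with the abelian group $A$ is normal in $E$. By the minimality of $A$, a lift is therefore either geometric or trivial on $\Delta$.

If no lift were geometric, then every cocycle $c$ would be trivial on $\Delta$, and so would factor through $\pi/\Delta$. This group is an extension of $\widehat\Z$ by $G$. It is topologically finitely generated, so it has only finitely many cocycles with values in $A$. This contradicts the claim.
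\end{proof}

\section{Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{t:inertia}]
Form the tower of Section 2 from $N$ and $P_1,\dots,P_d$. Since $G$ is nilpotent, there is a sequence of quotients
$$G=G_t\to G_{t-1}\to\cdots\to G_0=1$$
in which each map has a central kernel of prime order. Put $n_j=|G_j|^2$.

We construct homomorphisms $\varphi_j:\Gamma_{n_j}\to G_j$ which are unramified outside $S_{n_j}$, are trivial on the decomposition groups at infinity, and send each $\tau_i$ to the image of $g_i$. Let $\varphi_0$ be trivial. Given $\varphi_j$, apply Proposition~\ref{p:central} to the extension $G_{j+1}\to G_j$, taking $e_i$ to be the image of $g_i$ in $G_{j+1}$. This gives $\varphi_{j+1}$.

Let $\varphi$ be the restriction of $\varphi_t$ to $\Gamma_n$. The $\tau_i$ lie in $\Gbar_n$ and the $g_i$ generate $G$, so $\varphi$ is geometric. Since $p\nmid|G|$, it is trivial on wild inertia, and thus $\varphi(I_i)=\langle g_i\rangle$. The fixed field of $\ker\varphi$ is a geometric extension of $k_n$ with group $G$, unramified outside $S_n$ and completely split at infinity. Now transport it by the $\F_q$-isomorphism $k_n\to\F_q(T)$ which sends $x_n$ to $T$. This isomorphism takes $\p_{i,n}$ to $P_i(T^n)$ and preserves the infinite prime.
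\end{proof}

We deduce Theorem~\ref{t:main} from a more general statement.

\begin{thm}\label{t:general}
Let $G\ne1$ be a finite group with normal subgroups
$$R=R_0\supset R_1\supset\cdots\supset R_t=1$$
such that each $R_j/R_{j+1}$ is either a $p$-group or central in $G/R_{j+1}$. Suppose that $G/R$ is the Galois group of a geometric extension of $\F_q(T)$ which is unramified at all finite primes. Put $d=\max(\delta(G),1)$, let $N$ be the largest divisor of $|G|$ prime to $p$, and let $P_1,\dots,P_d$ be distinct $N$-stable polynomials.

Then for some $n\mid N^\infty$ there is a geometric Galois extension of $\F_q(T)$ with group $G$ which is ramified exactly at $P_1(T^n),\dots,P_d(T^n)$. In particular, the Conjecture holds for $G$.
\end{thm}

\begin{proof}
Refining the series, we may assume that each $R_j/R_{j+1}$ is a minimal normal subgroup of $G/R_{j+1}$. It is then either a $p$-group or central of prime order $\ell\mid N$. We show by induction on $j$ that for some $n\mid N^\infty$ there is a geometric homomorphism $\Gamma_n\to G/R_j$ unramified outside $S_n$.

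For $j=0$, put $u=1/P_1(T)$. By hypothesis there is a geometric extension $L_0/\F_q(u)$ with group $G/R$ which is unramified away from $u=\infty$. The only pole of $u$ in $k$ is $P_1$, and it is simple. So $k/\F_q(u)$ is separable and unramified above $u=\infty$. The intersection of $L_0\Fbar$ and $k\Fbar$ is thus everywhere unramified over $\Fbar(u)$, and equals $\Fbar(u)$. It follows that $L_0k/k$ is geometric with group $G/R$. It is unramified outside $P_1$.

For the inductive step, write $E=G/R_{j+1}$ and $A=R_j/R_{j+1}$. Let $\varphi:\Gamma_n\to E/A$ be geometric and unramified outside $S_n$. If $A$ is a $p$-group, we apply Proposition~\ref{p:wild}.

Suppose that $A$ is central of order $\ell$. We claim that $A$ has at most $\ell^{d-1}$ complements in $E$. If it has any, then $E\cong(E/A)\times A$. The complements are then the graphs of the homomorphisms $E/A\to A$, and their number is
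$$|\Hom(E/A,A)|=\ell^{-1}|\Hom(E,A)|\le\ell^{-1}|\Hom(G,A)|\le\ell^{d-1}.$$
There are $\ell^d$ tuples $(e_1,\dots,e_d)$ with $e_i$ lying over $\varphi(\tau_i)$, and each complement contains all the entries of exactly one of them. So we can choose a tuple whose entries do not all lie in any one complement.

Let $\psi:\Gamma_{n\ell^2}\to E$ be the lift which Proposition~\ref{p:central} gives for this tuple. The group $\psi(\Gbar_{n\ell^2})$ maps onto $E/A$ by Lemma~\ref{l:restrict}. It contains every $e_i$, so it is not a complement of $A$. Since $A$ has prime order, it contains $A$ and equals $E$. Hence $\psi$ is geometric, and the induction is complete.

For $j=t$ we obtain a geometric extension of $k_n$ with group $G$, unramified outside $S_n$. Identify $k_n$ with $\F_q(T)$ as before. By Lemma~\ref{l:lower}, all $d$ of the primes $P_i(T^n)$ ramify.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
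Let $W$ be a normal $p$-subgroup of $G$ with $G/W$ nilpotent. The inverse image of a central series of $G/W$, followed by $W\supset1$, is a series as in Theorem~\ref{t:general} with $R=G$. This gives an extension with exactly $\max(\delta(G),1)$ ramified primes. By Lemma~\ref{l:stable} the $P_i$ can be taken of arbitrarily large degree, so there are infinitely many such extensions. Lemma~\ref{l:lower} shows that fewer primes are impossible.
\end{proof}

Theorem~\ref{t:general} also applies to groups which are not solvable. The group $\SL_2(\F_p)$ acts freely on the geometrically irreducible affine curve $xy^p-x^py=1$, with quotient the affine line, and all of this is defined over $\F_p$ \cite[Chapter 2]{Bo}. So the Conjecture holds, for example, for $\SL_2(\Z/p^s\Z)\times H$, for every $s\ge1$ and every finite nilpotent group $H$.

\section{Corollaries}

\begin{proof}[Proof of Corollary \ref{c:unram}]
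Let $\Phi$ be the free product of $d$ cyclic groups $\langle c_1\rangle,\dots,\langle c_d\rangle$ of order $\ell$. Let $\Phi_0$ be the kernel of any homomorphism $\Phi\to\Z/\ell\Z$ which is nonzero on every $c_i$. By the Kurosh subgroup theorem, $\Phi_0$ is free. The Euler characteristic of $\Phi$ is $d/\ell-(d-1)$, so the rank of $\Phi_0$ is
$$1-\ell\left(\frac d\ell-(d-1)\right)=(\ell-1)(d-1).$$

Assume (a), and choose a surjection $\Phi_0\to H$. Let $W$ be the intersection of the conjugates of its kernel in $\Phi$. Then $\Phi_0/W$ embeds in $H^\ell$, so $G=\Phi/W$ is a finite $\ell$-group. Apply Theorem~\ref{t:inertia} to $G$ and the images of the $c_i$. Let $L$ be the resulting field, and let $F$ be the fixed field of $\Phi_0/W$. Each nontrivial inertia group of $L/k$ has order $\ell$ and meets $\Phi_0/W$ trivially. So exactly $d$ primes ramify in $F/k$, and $L/F$ is unramified. Since $H$ is a quotient of $\Gal(L/F)$, and infinity splits completely in $L$, we obtain (b).

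Assume (b), and let $L$ be the Galois closure of $M/k$. It is an unramified $\ell$-extension of $F$ in which the infinite prime of $k$ splits completely. So $G=\Gal(L/k)$ is an $\ell$-group, and its inertia groups above the $d$ ramified primes have order $\ell$. Choose generators $g_1,\dots,g_d$ of such groups, one for each prime. None of them fixes $F$.

The fixed field of the normal closure of the $g_i$ is unramified over $k$, so it is a constant field extension. The infinite prime splits completely in it, so it equals $k$. Maximal subgroups of an $\ell$-group are normal, and therefore the $g_i$ generate $G$. Thus $c_i\mapsto g_i$ defines a surjection $\Phi\to G$. The inverse image of $\Gal(L/F)$ is a subgroup $\Phi_0$ as above, and it maps onto $H$. This gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:general}]
In the proof of Theorem~\ref{t:main}, choose the $P_i$ of degree larger than that of every prime of $k$ which ramifies in $K$. Let $L/k$ be the resulting extension. No prime of $k$ ramifies in both $K$ and $L$, so $K\Fbar\cap L\Fbar=\Fbar(T)$. Hence $LK/K$ is geometric with group $G$. It can ramify only above the $\max(\delta(G),1)$ primes which ramify in $L$, and at most $m$ primes of $K$ lie above each of these.
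\end{proof}

\section{Appendix}

We record how large the ramified primes in Theorem~\ref{t:inertia} need to be. Let $N_0$ be as in the proof of Lemma~\ref{l:stable}, and let $D$ be the order of $q$ modulo $N_0$. Then $D\le N_0\le 2N$. Taking $P_i$ to be the minimal polynomial of a generator of $\F_{q^{iD}}^\times$, and $n=N^2$, we get the following bound, which does not depend on $q$.

\begin{prop}
A nilpotent group $G$ of order prime to $p$ with $d$ generators is the Galois group of a geometric extension of $\F_q(T)$ which is unramified outside $d$ primes, each of degree at most $2d\,|G|^3$.
\end{prop}

Often there are simpler choices. Over $\F_5$, the polynomials $T-2$ and $T-3$ are $2$-stable. So every $2$-group $G$ with two generators is the Galois group of a geometric extension of $\F_5(T)$ unramified outside the two primes
$$T^n-2\quad\text{and}\quad T^n-3,\qquad n=|G|^2 .$$
Over $\F_2$, the polynomials $T^2+T+1$ and $T^4+T+1$ are $3$-stable. So every $3$-group $G$ with two generators is the Galois group of a geometric extension of $\F_2(T)$ unramified outside the two primes
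$$T^{2n}+T^n+1\quad\text{and}\quad T^{4n}+T^n+1,\qquad n=|G|^2 .$$

\end{document}
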